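\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\sa}{\mathbf{a}}
\newcommand{\sbb}{\mathbf{b}}
\newcommand{\sr}{\mathbf{r}}
\newcommand{\su}{\mathbf{u}}
\newcommand{\sv}{\mathbf{v}}
\newcommand{\sw}{\mathbf{w}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\f}{\infty}
\DeclareMathOperator{\Leb}{Leb}

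\begin{document}
\title{On the dimension drop of Bernoulli convolutions in non-Pisot bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu_q$ be the distribution of $\sum x_jq^{-j}$, where the digits $x_j\in\{0,1,\dots,M\}$ are drawn independently according to a positive probability vector $\p$. Below the critical base $e^{H(\p)}$ the dimension of $\nu_q$ equals one, apart from countably many exceptional bases. For the classical Bernoulli convolution the first singular examples with a non-Pisot base, three in number, were found only recently. We prove that for every $\p$ other than $(1/2,1/2)$ there are infinitely many exceptional bases which are neither Pisot nor Salem numbers. For equal weights and $M\ge 6$ we also exhibit an exceptional Salem base of every even degree $d\ge4$. The proofs are combinatorial. The case $\p=(1/2,1/2)$ remains open.
\end{abstract}
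\maketitle

\section{Introduction}

Let $M\ge1$ be an integer, put $N:=M+1$, and write $\Omega:=\{0,1,\dots,M\}^\N$. For a base $q\in(1,N]$ the map
\[
\pi_q(x_1x_2\dots):=\sum_{j=1}^\f\frac{x_j}{q^j}
\]
sends $\Omega$ onto $I_q:=[0,M/(q-1)]$, and the preimages of a number are its \emph{$q$-expansions}. Their study began with R\'enyi \cite{Renyi}. The numbers with a single expansion form the univoque set, whose Hausdorff dimension depends continuously on $q$. This theorem of Komornik, Kong and Li \cite{KKL} was given a complete proof by Allaart and Kong \cite{AK}. The present paper is about the dimension one obtains by choosing the digits at random. It depends on $q$ in a very different way.

Fix a probability vector $\p=(p_0,\dots,p_M)$ with positive entries. Let $\P:=\p^\N$ be the product measure on $\Omega$, and let $\nu_q$ be its image under $\pi_q$. For $M=1$ this is a Bernoulli convolution, and we keep the name for all $M$. We call $\p=(1/2,1/2)$ the \emph{fair coin}. Define the \emph{critical base}
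\[
q_*:=e^{H(\p)},\qquad\text{where}\quad H(\p):=-\sum_{i=0}^M p_i\log p_i .
\]
Then $1<q_*\le N$, with $q_*=N$ exactly when the weights are equal. For $q>q_*$ one has $\dim\nu_q<1$ for the trivial reason that the digits carry too little entropy. For $q<q_*$ one has $\dim\nu_q=1$ whenever $q$ is transcendental; see Theorem \ref{thm:formula} below. So the set
\[
\dd=\dd(\p):=\{q\in(1,q_*):\dim\nu_q<1\}
\]
is countable. At each of its points the function $q\mapsto\dim\nu_q$ is discontinuous and the measure $\nu_q$ is singular.

The problem of describing these bases goes back to Erd\H os \cite{Erdos} and Garsia \cite{Garsia}, who showed that for the fair coin every Pisot number in $(1,2)$ gives a singular measure and belongs to $\dd$. (A real algebraic integer $q>1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disk. It is a \emph{Salem number} if they lie in the closed unit disk, at least one being on the boundary.) For more than eighty years no other singular base was known, and it was asked whether any exists; see for instance \cite{BV,FW}. This was answered in \cite{OAI-Salem}, where $\nu_q$ is proved singular for the two Salem numbers of degree four in $(1,2)$ and for one number of degree $31$. Cheng, Fang, Ma and Zhang \cite{CFMZ} then showed that the quartic Salem bases have $\dim\nu_q<1$. These arguments are Fourier-analytic. They use that only one pair of the other conjugates lies on the unit circle, or that one pair lies barely outside it.

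It is natural to ask whether such examples are sporadic, so that all but finitely many members of $\dd$ are Pisot numbers after all. We show that this is false for every digit distribution, with the possible exception of the fair coin.

\begin{theorem}\label{thm:main1}
Let $\p\ne(1/2,1/2)$. Then $\dd(\p)$ contains infinitely many bases that are neither Pisot nor Salem numbers. More precisely, there is a sequence $q_k\nearrow q_*$ in $\dd(\p)$ such that the number of conjugates of $q_k$ of modulus greater than one tends to infinity.

If $M\ge2$ and the weights are equal, one may take for $q_k$, with $k$ large, the base in which $M^k0010^\f$ is an expansion of $1$.
\end{theorem}

Nor is dimension drop at Salem numbers confined to degree four.

\begin{theorem}\label{thm:main2}
Let $M\ge6$ and let the weights be equal. For every even $d\ge4$, the largest real root of
\[
t^d-M(t^{d-1}+t^{d-2}+\dots+t)+1
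\]
is a Salem number of degree $d$, and it belongs to $\dd$.
\end{theorem}

For equal weights we also determine how large the drop can be near the critical base.

\begin{theorem}\label{thm:main3}
Let $M\ge1$ and let the weights be equal. Then
\[
\limsup_{q\nearrow N}\frac{1-\dim\nu_q}{N-q}=\frac{2\log2-1}{N\log N}.
\]
\end{theorem}

The explicit bases of Theorem \ref{thm:main1} have a drop of this same order $N-q$, and as $M\to\f$ the proportion of the above constant that they attain tends to one; see Proposition \ref{prop:equal}.

These results have a consequence for the counting of expansions. Let $\mathcal N_n(x)$ be the number of words of length $n$ that begin some $q$-expansion of $x$. The mean of $\mathcal N_n$ over $I_q$ is $(N/q)^n$. Feng and Sidorov \cite{FS} proved that in a non-integer Pisot base almost every number falls exponentially short of this mean.

\begin{corollary}\label{cor:count}
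Let $M\ge2$. For infinitely many $q\in(1,N)$ which are neither Pisot nor Salem numbers, and for the Salem numbers of Theorem \ref{thm:main2},
\[
\limsup_{n\to\f}\frac{\log\mathcal N_n(x)}{n}<\log\frac Nq\qquad\text{for Lebesgue-almost every }x\in I_q.
\]
\end{corollary}

We do not know whether the conclusion of Theorem \ref{thm:main1} holds for the fair coin. Remark \ref{rem:fair} explains where the method stops.

Our approach is to compare two quantities directly. Each exact overlap, that is, each pair of words of equal length with the same value, destroys a definite amount of entropy. The dimension drops once this loss exceeds the surplus $\log(q_*/q)$. That an overlap lowers the dimension when the parameters are close enough to critical is a known idea; see Neunh\"auserer \cite{Neun}. The difficulty is that $\p$ is prescribed, so that we need ever longer overlaps, whose losses tend to zero, in bases sufficiently close to $q_*$.

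For equal weights the loss and the surplus have the same order of magnitude, and the constants decide. The bases we use here are the $M$-digit versions of two families which Feng and Wang \cite{FW} introduced for $M=1$ in order to rule out densities in certain $L^p$ spaces. For unequal weights we construct two $q_*$-expansions of one number which are both likely, agree in many digits, and cross transversally as functions of the base. Truncating them gives overlaps whose loss is exponentially larger than the surplus.

Theorem \ref{thm:main1} is proved in Section \ref{sec:drop}, and the remaining results in Section \ref{sec:proof2}.

\section{Exact overlaps and loss of entropy}\label{sec:loss}

In this section we bound from below the entropy lost through exact overlaps, and we give a test for locating conjugates outside the unit circle. Logarithms are natural. Words are finite strings of digits from $\{0,\dots,M\}$ unless we say otherwise; concatenation is written as a product and repetition as a power. For a finite string $\su=u_1\dots u_n$ of integers we put $\pi_t(\su):=\sum_{i=1}^n u_it^{-i}$. For a word we put $\P(\su):=p_{u_1}\cdots p_{u_n}$. The smallest and largest entries of $\p$ are denoted by $p_{\min}$ and $p_{\max}$.

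Regard the digits $x_1,x_2,\dots$ as random variables on $(\Omega,\P)$, and let $S_n:=\pi_q(x_1\dots x_n)$. The \emph{Garsia entropy} is
\[
h_q:=\lim_{n\to\f}\frac{H(S_n)}n,
\]
where $H$ denotes Shannon entropy. We shall use the following known result.

\begin{theorem}\label{thm:formula}
For every $q>1$ the measure $\nu_q$ is exact dimensional, and
\[
\dim\nu_q=\min\left\{1,\frac{h_q}{\log q}\right\}.
\]
\end{theorem}

Exact dimensionality is due to Feng and Hu \cite{FH}. The formula is due to Hochman \cite{Hochman} for algebraic $q$; see also \cite{BV}. For transcendental $q$ it was proved by Varj\'u \cite{Varju} for the fair coin and by Rapaport and Varj\'u \cite{RV} for rational digits in general. A version for all self-similar measures on the line is in \cite{OAI-dim}.

We call $L(q):=H(\p)-h_q$ the \emph{loss} at $q$. Theorem \ref{thm:formula} can be rewritten as
\begin{equation}\label{eq:drop}
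1-\dim\nu_q=\frac{\max\{0,\,L(q)-\log(q_*/q)\}}{\log q}.
\end{equation}
So a base $q<q_*$ lies in $\dd$ if and only if $L(q)>\log(q_*/q)$.

The identity in the next lemma is of a type familiar from the entropy theory of random walks \cite{KV}.

\begin{lemma}\label{lem:pairs}
We have $L(q)=\sup_nH(x_1\mid S_n)$. Moreover, let $\mathcal P$ be a family of mutually disjoint pairs $\{\su,\sv\}$ of words of length $n$, each satisfying $u_1\ne v_1$ and $\pi_q(\su)=\pi_q(\sv)$. Then
\[
L(q)\ge2\log2\sum_{\{\su,\sv\}\in\mathcal P}\min\{\P(\su),\P(\sv)\}.
\]
\end{lemma}

\begin{proof}
By the chain rule and the independence of the digits,
\[
nH(\p)-H(S_n)=H(x_1,\dots,x_n\mid S_n)=\sum_{i=1}^nH(x_i\mid S_n,x_1,\dots,x_{i-1})=\sum_{i=1}^nH(x_1\mid S_{i}).
\]
The terms of the last sum are nondecreasing, because
\[
H(x_1\mid S_i)=H(x_1\mid S_i,x_{i+1})\le H(x_1\mid S_{i+1}).
\]
Dividing by $n$ and letting $n\to\f$ gives the identity.

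Let $Z$ be the pair in $\mathcal P$ that contains $x_1\dots x_n$, or this word itself if there is no such pair. Since $S_n$ is a function of $Z$, we have $H(x_1\mid S_n)\ge H(x_1\mid Z)$. By concavity, the entropy of a vector $(y,1-y)$ is at least $2\log2\cdot\min\{y,1-y\}$. Hence the pair $\{\su,\sv\}$ contributes at least $2\log2\cdot\min\{\P(\su),\P(\sv)\}$ to $H(x_1\mid Z)$.
\end{proof}

We apply this lemma in two ways. The first exploits the positions at which two words agree. For distinct words $\su,\sv$ of the same length, define
\[
\rho(\su,\sv):=\min\Bigg\{\prod_{i:\,u_i\ne v_i}p_{u_i},\ \prod_{i:\,u_i\ne v_i}p_{v_i}\Bigg\}.
\]

\begin{lemma}\label{lem:rho}
If $\su\ne\sv$ have the same length and $\pi_q(\su)=\pi_q(\sv)$, then $L(q)\ge\rho(\su,\sv)$.
\end{lemma}

\begin{proof}
After deleting a common prefix we may assume $u_1\ne v_1$. Replace the digits at the positions where $\su$ and $\sv$ agree by arbitrary digits, the same in both words. The resulting pairs are mutually disjoint and satisfy the hypotheses of Lemma \ref{lem:pairs}. The sum in that lemma equals $\rho(\su,\sv)$, and $2\log2>1$.
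\end{proof}

The second application is for equal weights, where we need the constant.

\begin{definition}
A \emph{carry relation} for $q$ is a string $\sr=r_1\dots r_n$ of integers in $[-M,M]$ with $r_1=1$, $r_2=-M$ and $\pi_q(\sr)=0$. Its \emph{weight} is
\[
\omega(\sr):=\prod_{i=1}^n\left(1-\frac{|r_i|}N\right).
\]
Appending zeros changes neither the value nor the weight. Two carry relations $\sr,\sr'$, padded with zeros to the same length, are \emph{incompatible} if $|r_i-r_i'|>M$ for some $i$.
\end{definition}

\begin{lemma}\label{lem:carry}
Suppose the weights are equal, and let $\mathcal R$ be a finite set of pairwise incompatible carry relations for $q$. Then
\[
L(q)\ge2\log2\sum_{\sr\in\mathcal R}\omega(\sr).
\]
\end{lemma}

\begin{proof}
Pad the relations to a common length $n$. For each $\sr\in\mathcal R$ take all pairs of words $\{\su,\sv\}$ with $\su-\sv=\sr$ digit by digit. There are $\prod(N-|r_i|)=N^n\omega(\sr)$ of them, and every word has probability $N^{-n}$.

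In each pair $u_2=0$ and $v_2=M$, so no word can play the role of $\su$ in one pair and of $\sv$ in another. By incompatibility, no word can play the same role for two different relations. The pairs are therefore disjoint, and Lemma \ref{lem:pairs} applies.
\end{proof}

To show that our bases are not Pisot or Salem numbers we use Bilu's equidistribution theorem \cite{Bilu}, in the following form: if a sequence of algebraic numbers has bounded Mahler measures and degrees tending to infinity, then the uniform probability measures on their conjugates converge weakly to normalized arc length on the unit circle. This spares us any discussion of irreducibility.

\begin{lemma}\label{lem:conj}
Let $A$ and $B$ be Laurent polynomials with integer coefficients such that $|A(\zeta)|>|B(\zeta)|$ for some $\zeta$ with $|\zeta|=1$. Let $(\alpha_j)_{j\ge j_0}$ be nonzero numbers, none of which occurs infinitely often, such that
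\[
\alpha_j^{\,j}B(\alpha_j)+A(\alpha_j)=0.
\]
Then the number of conjugates of $\alpha_j$ of modulus greater than one tends to infinity.
\end{lemma}

\begin{proof}
The Laurent polynomial $t^jB+A$ is nonzero, since it does not vanish at $\zeta$. The sum of the absolute values of its coefficients is bounded independently of $j$, and this sum bounds the Mahler measure of $\alpha_j$. Only finitely many algebraic numbers have bounded degree and bounded Mahler measure, so $\deg\alpha_j\to\f$.

Let $U$ be an open neighborhood of $\zeta$ on which $|A|>|B|$. By Bilu's theorem the number of conjugates of $\alpha_j$ in $U$ tends to infinity. Each such conjugate $z$ satisfies $|z|^j|B(z)|=|A(z)|>|B(z)|$, and so $|z|>1$.
\end{proof}

\section{Dimension drop near the critical base}\label{sec:drop}

This section contains the proof of Theorem \ref{thm:main1}. The construction depends on whether $q_*=N$ or $q_*<N$.

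\subsection{Construction of the bases: equal weights}

Let $M\ge2$ and $\p=(1/N,\dots,1/N)$. For $k\ge1$ put
\[
R_k(t):=1-M\sum_{i=1}^kt^{-i}-t^{-k-3}.
\]
This function is strictly increasing for $t>1$, with $R_k(M)<0$ and $R_k(N)=N^{-k}-N^{-k-3}>0$. Let $q_k\in(M,N)$ be its zero. Thus $M^k0010^\f$ is a $q_k$-expansion of $1$. Since $R_{k+1}<R_k$ on $(1,\f)$, the sequence $(q_k)$ is strictly increasing. Define
\begin{equation}\label{eq:mu}
\mu_M:=\frac{M/N+M^3/N^5}{1-N^{-3}}.
\end{equation}

\begin{proposition}\label{prop:equal}
Let $M\ge2$. Then $q_k\nearrow N$ and
\[
\liminf_{k\to\f}\frac{1-\dim\nu_{q_k}}{N-q_k}\ge\frac{2\mu_M\log2-1}{N\log N}>0.
\]
Furthermore, the number of conjugates of $q_k$ of modulus greater than one tends to infinity.
\end{proposition}

\begin{proof}
We first compute the surplus. Observe that
\begin{equation}\label{eq:sparse}
(t-1)R_k(t)=t-N+t^{-k}\big(M-t^{-2}+t^{-3}\big).
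\end{equation}
Hence $N-q_k=q_k^{-k}(M-q_k^{-2}+q_k^{-3})\le M2^{-k}$. It follows that $q_k\to N$ and $(N/q_k)^k\to1$. Since $M-N^{-2}+N^{-3}=M(1-N^{-3})$, we obtain
\begin{equation}\label{eq:surplus}
\log\frac N{q_k}\sim\frac{N-q_k}N\sim\frac M{N^{k+1}}\,(1-N^{-3}).
\end{equation}

Next we estimate the loss. The coefficients of $R_k$ form the carry relation
\[
\sr=1\,(-M)^k\,0\,0\,(-1),\qquad \omega(\sr)=\frac M{N^{k+1}}\cdot\frac MN.
\]
By \eqref{eq:sparse}, the multiple $R_k(t)-t^{-k-3}(t-1)R_k(t)$ of $R_k$ equals
\[
1-M\sum_{i=1}^kt^{-i}-t^{-k-2}+Mt^{-k-3}-Mt^{-2k-3}+t^{-2k-5}-t^{-2k-6}.
\]
Its coefficients form a second carry relation
\[
\sr'=1\,(-M)^k\,0\,(-1)\,M\,0^{k-1}\,(-M)\,0\,1\,(-1),\qquad \omega(\sr')=\frac M{N^{k+1}}\cdot\frac{M^3}{N^5}.
\]
The two are incompatible, since $r_{k+4}=-1$ and $r'_{k+4}=M$. So Lemma \ref{lem:carry} and \eqref{eq:surplus} give
\[
\liminf_{k\to\f}\frac{L(q_k)}{\log(N/q_k)}\ge2\mu_M\log2 .
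\]
Now $\mu_2=85/117>0.726$ and $\mu_M>3/4$ for $M\ge3$, whereas $1/(2\log2)<0.722$. Thus $2\mu_M\log2>1$, and the first assertion follows from \eqref{eq:drop} and \eqref{eq:surplus}.

Finally, by \eqref{eq:sparse} we have $q_k^kB(q_k)+A(q_k)=0$ with $B(t)=t-N$ and $A(t)=M-t^{-2}+t^{-3}$. For $t=e^{i\theta}$ and $c=\cos\theta$,
\[
|B(t)|^2-|A(t)|^2=2M(1-\cos\theta+\cos2\theta-\cos3\theta)=4Mc(1-c)(1+2c).
\]
This is negative for $-1/2<c<0$, so Lemma \ref{lem:conj} yields the second assertion.
\end{proof}

\subsection{Construction of the bases: unequal weights}

From now until Proposition \ref{prop:unequal} we assume that the weights are not all equal, so that $q_*<N$. We begin by showing that any overlap can be perturbed, at a subexponential cost, into overlaps whose bases have many large conjugates.

\begin{lemma}\label{lem:perturb}
Let $\su\ne\sv$ be words of length $n$, and suppose that $\pi_s(\su)=\pi_s(\sv)$ for some $s>1$. Put $r:=\lceil2M\sqrt n\rceil+5$. Then there are bases $s_j<s$ with $s_j\to s$ such that
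\[
L(s_j)\ge p_{\min}^{\,r}\,\rho(\su,\sv),
\]
and the number of conjugates of $s_j$ of modulus greater than one tends to infinity.
\end{lemma}

\begin{proof}
Let $B(t):=\pi_t(\su)-\pi_t(\sv)$. By Parseval's identity there is a point $\zeta$ on the unit circle with $|B(\zeta)|\le M\sqrt n$. One of the sums $\sum_{i=1}^r|\operatorname{Re}\zeta^{-i}|$ and $\sum_{i=1}^r|\operatorname{Im}\zeta^{-i}|$ is at least $r/2$. So we can choose signs $\varepsilon_i=\pm1$ such that $A(t):=\sum_{i=1}^r\varepsilon_it^{-i}$ satisfies $|A(\zeta)|\ge r/2$. If $A(s)=0$, change the sign of $\varepsilon_r$. In either case we then have
\[
A(s)\ne0\qquad\text{and}\qquad|A(\zeta)|\ge r/2-2>|B(\zeta)|.
\]

The function $B$ has a constant sign on some interval $(s-\delta,s)\subset(1,s)$. Replacing $A$ by $-A$ if necessary, we may assume that $A(s)$ has the opposite sign. For $j\ge n$ let
\[
B_j(t):=B(t)+t^{-j}A(t).
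\]
Then $B_j(s)$ has the sign of $A(s)$, while for each fixed $t\in(s-\delta,s)$ the value $B_j(t)$ has the sign of $B(t)$ once $j$ is large. Hence for large $j$ the function $B_j$ has a zero $s_j<s$, and these zeros can be chosen to tend to $s$. Lemma \ref{lem:conj} gives the claim about their conjugates.

We can write $B_j(t)=\pi_t(\su')-\pi_t(\sv')$, where $\su'$ and $\sv'$ are obtained by appending $r$ digits from $\{0,1\}$ to $\su0^{j-n}$ and $\sv0^{j-n}$. Since $\rho(\su',\sv')\ge p_{\min}^{\,r}\rho(\su,\sv)$, the bound on $L(s_j)$ follows from Lemma \ref{lem:rho}.
\end{proof}

It remains to find overlaps for which $\rho(\su,\sv)$ is much larger than $q_*-s$. They will come from truncating two $q_*$-expansions of the same number. For the truncation to vanish close to $q_*$, the difference of the two expansions should have a simple zero there. Transversality in the usual sense \cite{Solomyak}, which asks this of all pairs of sequences, fails for small bases. We shall instead arrange it within a suitable subsystem.

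To lighten the notation we write
\[
q:=q_*,\qquad D:=\frac M{q-1}>1,\qquad \pi_q'(\sa):=\frac d{dt}\pi_t(\sa)\Big|_{t=q}\quad(\sa\in\Omega).
\]
If $\sa$ and $\sbb$ have the same first $m$ digits, then
\begin{equation}\label{eq:tails}
|\pi_q(\sa)-\pi_q(\sbb)|\le Dq^{-m}\qquad\text{and}\qquad|\pi_q'(\sa)-\pi_q'(\sbb)|\le\tau_m:=M\sum_{i>m}iq^{-i-1}.
\end{equation}
Note that $\tau_m\to0$.

\begin{definition}
A set $\W$ of words of a common length is \emph{transversal} if, whenever $\sa,\sbb\in\Omega$ begin with different words of $\W$, the function $t\mapsto\pi_t(\sa)-\pi_t(\sbb)$ does not have a multiple zero at $q$.
\end{definition}

Putting a common prefix in front of $\sa$ and $\sbb$ multiplies this function by a power of $t$. Consequently, if $\V$ and $\W$ are transversal, then so is the set $\V\W$ of concatenations.

\begin{lemma}\label{lem:gadget}
For some $\ell$ there is a transversal set $\G$ of words of length $\ell$ with $\#\G>q^\ell$.
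\end{lemma}

\begin{proof}
Let $T(x):=qx-\lfloor qx\rfloor$ on $[0,1)$. The greedy expansion $\mathbf g(x)$ of $x\in[0,1)$ has the digits $\lfloor qT^{i-1}x\rfloor$, which are at most $M$ because $q<N$. We claim that for almost every $x\in[0,1)$ the derivative $\pi_q'$ takes infinitely many values on the expansions of $x$.

Let $\alpha=\alpha_1\alpha_2\dots$ consist of the digit $\lfloor q\rfloor$ followed by $\mathbf g(q-\lfloor q\rfloor)$. This is an expansion of $1$, and all its proper tails have values in $[0,1)$. The sequences $10^\f$ and $0\alpha$ are both expansions of $1/q$, and
\[
\gamma:=\pi_q'(10^\f)-\pi_q'(0\alpha)=\sum_{i=1}^\f i\alpha_iq^{-i-2}>0.
\]
Fix $j$ with $\tau_{j+1}<\gamma/4$, and let $z=(1+y)/q$ with $y>0$ small. If $q^jy<1$, then $\mathbf g(z)$ begins with $10^j$. If $q^jy\le D-1$, then $\pi_q(\alpha_{j+1}\alpha_{j+2}\dots)+q^jy\in I_q$, so $z$ also has an expansion beginning with $0\alpha_1\dots\alpha_j$. By \eqref{eq:tails} there is thus a nonempty open interval $J\subset(0,1)$ such that each $z\in J$ has an expansion $\sbb(z)$ with
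\[
\gamma/2\le\pi_q'(\mathbf g(z))-\pi_q'(\sbb(z))\le3\gamma/2.
\]

The map $T$ has an ergodic invariant probability measure equivalent to Lebesgue measure \cite{Renyi}. So almost every $x$ satisfies $T^ix\in J$ for infinitely many $i$. For such an $i$, keep the first $i$ digits of $\mathbf g(x)$ and continue with $\sbb(T^ix)$. This gives another expansion of $x$, and it lowers $\pi_q'$ by an amount between $q^{-i}\gamma/2$ and $3q^{-i}\gamma/2$. These amounts are nonzero and tend to zero, which proves the claim.

Now fix an integer $K>8D$. For $\eta>0$ let $E_\eta$ be the set of those $x\in[0,1]$ having $K$ expansions on which the values of $\pi_q'$ are pairwise at least $\eta$ apart. This set is compact, and by the claim we can fix $\eta$ with $\Leb(E_\eta)\ge1/2$. Choose $\ell$ with $2\tau_\ell<\eta$. Take a maximal subset of $E_\eta$ whose points are more than $2Dq^{-\ell}$ apart. It has at least $q^\ell/(8D)$ elements. For each of them choose $K$ expansions as above, and let $\G$ be the set of their prefixes of length $\ell$.

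By \eqref{eq:tails}, sequences beginning with prefixes that come from different points have different values of $\pi_q$. Sequences beginning with prefixes that come from different expansions of the same point have different values of $\pi_q'$. Hence $\G$ is transversal, the prefixes are all distinct, and $\#\G\ge Kq^\ell/(8D)>q^\ell$.
\end{proof}

The words of $\G$ may be very unlikely. We remedy this by diluting them with typical words.

\begin{lemma}\label{lem:likely}
Suppose that $\dim\nu_q=1$, and let $\eta>0$. Then for some $m$ there is a transversal set $\W$ of words of length $m$ such that
\[
\#\W>Nq^m\qquad\text{and}\qquad\P(\sw)\ge(qe^\eta)^{-m}\quad\text{for all }\sw\in\W.
\]
\end{lemma}

\begin{proof}
Call a word $\sv$ of length $n$ \emph{typical} if $\P(\sv)\ge(qe^{\eta/2})^{-n}$. Since $\log q=H(\p)$, the law of large numbers shows that the total probability of the typical words tends to one. Let $\V_n$ be a maximal set of typical words of length $n$ whose values under $\pi_q$ are more than $Dq^{-n}$ apart. Sequences beginning with different words of $\V_n$ have different values, so $\V_n$ is transversal.

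By maximality, the intervals $[\pi_q(\sv)-Dq^{-n},\pi_q(\sv)+2Dq^{-n}]$ with $\sv\in\V_n$ contain the values of all sequences beginning with a typical word. So their union has $\nu_q$-measure tending to one. Given $\varepsilon>0$, exact dimensionality and Egorov's theorem provide a set $E$ with $\nu_q(E)>1/2$ such that $\nu_q(E\cap I)\le|I|^{1-\varepsilon}$ for all sufficiently short intervals $I$. It follows that
\[
\#\V_n\ge q^ne^{-o(n)}.
\]

Let $\G$ and $\ell$ be as in Lemma \ref{lem:gadget}, and write $\#\G=q^\ell e^\kappa$ with $\kappa>0$. Fix an integer $s$ such that $p_{\min}^{\,\ell}\ge e^{-\eta s/2}$. For $r\in\N$ consider the transversal set $\W:=\G^r\V_{sr}$, whose words have length $m=(\ell+s)r$. Each $\sw\in\W$ satisfies
\[
\P(\sw)\ge p_{\min}^{\,\ell r}(qe^{\eta/2})^{-sr}\ge(qe^\eta)^{-sr}\ge(qe^\eta)^{-m}.
\]
Moreover $\#\W\ge q^me^{\kappa r-o(r)}$, and this exceeds $Nq^m$ when $r$ is large.
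\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $\dim\nu_q=1$. Then there are $\sa,\sbb\in\Omega$ and constants $c,\eta>0$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item The function $f(t):=\pi_t(\sa)-\pi_t(\sbb)$ satisfies $f(q)=0$ and $f'(q)>0$.
\item For infinitely many $n$ we have $a_n=b_n$ and $\rho(a_1\dots a_n,\,b_1\dots b_n)\ge c\,e^{\eta n}q^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K:=\binom{N+1}2$ and $\eta:=\log(1/p_{\max})/(4K)$, and let $\W$ and $m$ be given by Lemma \ref{lem:likely}. Regard $\W^\N$ as a subset of $\Omega$. The compact set $E:=\pi_q(\W^\N)$ is the union of the sets
\[
E_\sw:=\pi_q(\sw)+q^{-m}E,\qquad\sw\in\W.
\]

We first show that some point lies in $N+1$ of the sets $E_\sw$. Otherwise, by compactness, there is $\delta>0$ such that no point is within distance $\delta$ of $N+1$ of them. Let $E^\delta$ be the open $\delta$-neighborhood of $E$. The sets $\pi_q(\sw)+q^{-m}E^\delta$ are then contained in $E^\delta$, and they cover no point more than $N$ times. Thus
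\[
\#\W\cdot q^{-m}\Leb(E^\delta)\le N\Leb(E^\delta),
\]
contradicting $\#\W>Nq^m$.

So there are $N+1$ sequences in $\W^\N$ which begin with different words of $\W$ and have the same value under $\pi_q$. As there are only $N$ digits, at every position two of these sequences agree. Among the $K$ pairs there is therefore one, say $\sa$ and $\sbb$, for which the set $\mathcal A:=\{i:a_i=b_i\}$ has upper density at least $1/K$. Since $\W$ is transversal, (i) holds after interchanging $\sa$ and $\sbb$ if necessary.

There are infinitely many $n\ge m$ with $\#(\mathcal A\cap[1,n])\ge n/(2K)$. We may take $n\in\mathcal A$, because the inequality persists when $n$ is decreased to the largest element of $\mathcal A\cap[1,n]$. The words $a_1\dots a_n$ and $b_1\dots b_n$ are prefixes of concatenations of $\lceil n/m\rceil$ words of $\W$, so each has probability at least $(qe^\eta)^{-n-m}$. Removing from these probabilities the factors with $i\in\mathcal A$, we obtain
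\[
\rho(a_1\dots a_n,\,b_1\dots b_n)\ge(qe^\eta)^{-n-m}\,p_{\max}^{-n/(2K)}=(qe^\eta)^{-m}\,e^{\eta n}q^{-n}.
\]
This proves (ii).
\end{proof}

\begin{proposition}\label{prop:unequal}
Suppose the weights are not all equal. For every $\varepsilon>0$ and $K\in\N$ there is a base in $\dd\cap(q_*-\varepsilon,q_*)$ with at least $K$ conjugates of modulus greater than one.
\end{proposition}

\begin{proof}
We continue to write $q=q_*$, and distinguish two cases.

\medskip
{\em Case 1:} $\pi_q(\su)=\pi_q(\sv)$ for two distinct words of the same length. Apply Lemma \ref{lem:perturb} with $s=q$. The losses $L(s_j)$ are bounded away from zero, while $\log(q/s_j)\to0$. By \eqref{eq:drop}, the base $s_j$ has the required properties for all large $j$.

\medskip
{\em Case 2:} there are no such words. Then $h_q=H(\p)=\log q$, so $\dim\nu_q=1$ by Theorem \ref{thm:formula}. Let $\sa$, $\sbb$, $f$, $c$ and $\eta$ be as in Lemma \ref{lem:two}, and fix $\ell$ with $Dq^{-\ell}<1/2$.

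Let $n$ be a large integer as in Lemma \ref{lem:two}(ii). Let $\su$ and $\sv$ be the prefixes of $\sa$ and $\sbb$ of length $n+\ell$, altered in the single position $n$ by setting $u_n:=1$ and $v_n:=0$. Then
\begin{equation}\label{eq:rho-large}
\rho(\su,\sv)\ge p_{\min}^{\,\ell+1}\,c\,e^{\eta n}q^{-n}.
\end{equation}
Since $a_n=b_n$, the function $f_n(t):=\pi_t(\su)-\pi_t(\sv)$ is given by
\[
f_n(t)=f(t)+t^{-n}-\sum_{i>n+\ell}(a_i-b_i)t^{-i}.
\]
So $0<f_n(q)<2q^{-n}$. Furthermore, $f_n'\to f'$ uniformly near $q$. Thus there are $\gamma>0$ and a neighborhood of $q$, both independent of $n$, on which $f_n'\ge\gamma$ for all large $n$. It follows that $f_n$ has a zero $s$ with
\[
0<q-s<\frac2\gamma\,q^{-n}.
\]
In particular $\log(q/s)=O(q^{-n})$.

Now apply Lemma \ref{lem:perturb} to $\su$, $\sv$ and $s$. There $r=O(\sqrt n)$, so by \eqref{eq:rho-large} the resulting bases $s_j<s$ satisfy
\[
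L(s_j)\ge e^{\eta n-O(\sqrt n)}q^{-n}\qquad\text{uniformly in }j.
\]
Fix $n$ so large that $s>q-\varepsilon$ and this lower bound exceeds $\log(q/s)$. Since $s_j\to s$, it also exceeds $\log(q/s_j)$ for large $j$. By \eqref{eq:drop}, the base $s_j$ has the required properties for all large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
If $\p\ne(1/2,1/2)$, then either the weights are unequal, or they are equal and $M\ge2$. Propositions \ref{prop:unequal} and \ref{prop:equal} provide the sequence $(q_k)$ in these two cases. A Pisot or Salem number has only one conjugate of modulus greater than one, namely itself, so all but finitely many $q_k$ are of neither type.
\end{proof}

\begin{remark}[The fair coin]\label{rem:fair}
Both constructions fail for $\p=(1/2,1/2)$. The second one needs $q_*<N$ in Lemma \ref{lem:gadget}. The first one still makes sense when $M=1$, but \eqref{eq:mu} then gives $\mu_1=17/28\approx0.607$, short of the threshold $1/(2\log2)\approx0.721$. We have not found a family of non-Pisot bases tending to $2$ whose carry relations reach this threshold.
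\end{remark}

\section{Proofs of the remaining results}\label{sec:proof2}

Throughout this section the weights are equal, so $q_*=N$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Denote the polynomial by $Q$. Then
\begin{equation}\label{eq:salem}
(t-1)Q(t)=t^{d+1}-Nt^d+Nt-1.
\end{equation}
Since $Q(M)<0<Q(N)$, there is a root $q\in(M,N)$. As $Q$ is reciprocal, $1/q$ is a root too.

The verification that $q$ is a Salem number follows Salem's classical construction \cite{Salem}. For $t=e^{i\theta}$ the right side of \eqref{eq:salem} equals
\[
2i\,t^{(d+1)/2}\left(\sin\frac{(d+1)\theta}2-N\sin\frac{(d-1)\theta}2\right).
\]
The expression in parentheses alternates in sign at the $d-1$ points $(2j+1)\pi/(d-1)\in(0,2\pi)$, where $0\le j\le d-2$. So the remaining $d-2$ roots of $Q$ lie on the unit circle.

Suppose $Q$ is reducible. Then it has a nonconstant monic integer factor not vanishing at $q$. This factor has constant term $\pm1$, so it cannot vanish at $1/q$ either. By Kronecker's theorem, $Q$ then has a root $\zeta$ which is a root of unity, and \eqref{eq:salem} gives
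\[
N\zeta(\zeta^{d-1}-1)=\zeta^{d+1}-1.
\]
All conjugates of the algebraic integer $\zeta^{d-1}-1$ thus have modulus at most $2/N<1$. Hence $\zeta^{d-1}=1$, and then also $\zeta^{d+1}=1$. Since $d$ is even, this forces $\zeta=1$, which is impossible because $Q(1)=2-M(d-1)\ne0$. So $q$ is a Salem number of degree $d$.

It remains to compare the loss with the surplus. The string $1\,(-M)^{d-1}\,1$ is a carry relation for $q$ of weight $M^2N^{-d-1}$. On the other hand, \eqref{eq:salem} gives $N-q=(Nq-1)q^{-d}$, whence
\begin{equation}\label{eq:salem-surplus}
\log\frac Nq\le\frac{N-q}q=\frac{Nq-1}{q^{d+1}}<\frac{M(M+2)}{q^{d+1}}.
\end{equation}
Since $q>M\ge6$ and $d\ge4$, the first two steps of \eqref{eq:salem-surplus} also yield
\[
(d+1)\log\frac Nq<\frac{(d+1)N}{M^d}\le\frac{5\cdot7}{6^4}<0.028.
\]
Combining these estimates with Lemma \ref{lem:carry}, we find
\[
\frac{L(q)}{\log(N/q)}>2\log2\cdot\frac M{M+2}\left(\frac qN\right)^{d+1}>\frac{3\log2}2\,e^{-0.028}>1.01.
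\]
Therefore $q\in\dd$ by \eqref{eq:drop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let $q<N$ be so close to $N$ that $\Lambda:=M/(q-1)-1=(N-q)/(q-1)$ is less than $1$. Put $X:=\pi_q(x_1x_2\dots)$ and $Y:=\pi_q(x_2x_3\dots)$, so that $qX=x_1+Y$ and $Y\in[0,1+\Lambda]$. At most two values of $x_1$ are compatible with a given $X$. There is only one, unless
\[
x_1\ge1\text{ and }Y\le\Lambda,\qquad\text{or}\qquad x_1\le M-1\text{ and }Y\ge1.
\]
These two events have the same probability, by the symmetry $x_i\mapsto M-x_i$. Moreover $Y\ge\pi_N(x_2x_3\dots)$, and the latter variable is uniformly distributed on $[0,1]$. So $\P(Y\le\Lambda)\le\Lambda$. For every $n$ we conclude that
\[
H(x_1\mid S_n)=H(x_1\mid S_n,x_{n+1},x_{n+2},\dots)\le H(x_1\mid X)\le\frac{2M}N\,\Lambda\log2.
\]
By Lemma \ref{lem:pairs} this gives $L(q)\le(2\log2+o(1))(N-q)/N$ as $q\nearrow N$. Since $\log(N/q)\sim(N-q)/N$, the upper bound in the theorem follows from \eqref{eq:drop}.

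For the lower bound let $\beta_k$, $k\ge2$, be the base in which $M^k0^\f$ is an expansion of $1$. These are the multinacci numbers, whose Garsia entropies for $M=1$ were computed in \cite{GKT}. They increase with $k$ and satisfy $N-\beta_k=M\beta_k^{-k}$. Hence $(N/\beta_k)^k\to1$ and $(N-\beta_k)/N\sim MN^{-k-1}$. The carry relation $1\,(-M)^k$ has weight $MN^{-k-1}$. So Lemma \ref{lem:carry} gives $L(\beta_k)\ge(2\log2-o(1))(N-\beta_k)/N$, and we apply \eqref{eq:drop} once more.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
In view of Theorems \ref{thm:main1} and \ref{thm:main2}, it suffices to prove the inequality for each $q\in\dd$. For $0<s<1$ put
\[
Z_n(s):=\sum_y\P(S_n=y)^s.
\]
Since the function $z\mapsto z^s$ is subadditive, $Z_{n+m}(s)\le Z_n(s)Z_m(s)$. As $h_q<\log q$, there is an $m$ with $H(S_m)<m\log q$. Now $(1-s)^{-1}\log Z_m(s)\to H(S_m)$ as $s\nearrow1$. So there are $s\in(0,1)$ and $C,\delta>0$ such that
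\[
Z_n(s)\le Cq^{n(1-s)}e^{-2\delta n}\qquad\text{for all }n.
\]

Write $D:=M/(q-1)$. A word $\sw$ of length $n$ begins an expansion of $x$ if and only if $0\le x-\pi_q(\sw)\le Dq^{-n}$. Thus
\[
\mathcal N_n(x)=N^n\sum_y\P(S_n=y)\,\mathbf 1_{[y,\,y+Dq^{-n}]}(x).
\]
Using subadditivity again, we get
\[
\int_{I_q}\mathcal N_n(x)^s\,dx\le N^{ns}Dq^{-n}Z_n(s)\le CD\left(\frac Nq\right)^{ns}e^{-2\delta n}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost every $x\in I_q$ satisfies $\mathcal N_n(x)\le(N/q)^ne^{-\delta n/s}$ for all large $n$.
\end{proof}

\end{document}
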